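# Tight subtournament kernels for feedback vertex set and triangle packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessy, Bougeret, Thilikos and Wiederrecht showed that an instance $(T,k)$ of Feedback Vertex Set in Tournaments or Triangle Packing in Tournaments can be reduced to an equivalent instance $(T[S],k)$ with $k\cdot2^{O(\sqrt{\log k})}$ vertices. We improve this to $O(k\log k/\log\log k)$ vertices for both problems. We also prove that this bound is optimal, up to a constant factor, for kernels of this form. The lower bound is unconditional for feedback vertex set, and assumes $\mathrm P\ne\mathrm{NP}$ for triangle packing.

## 1. Introduction

A *triangle* is a directed 3-cycle, and a *packing* is a family of vertex-disjoint triangles. A *feedback vertex set* (FVS) of a tournament is a vertex set meeting every triangle. Equivalently, deleting it leaves a transitive tournament. Write $\tau(T)$ for the minimum size of an FVS and $\nu(T)$ for the maximum size of a packing.

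Given a tournament $T$ and an integer $k$, the problem FVST asks whether $\tau(T)\le k$, and TPT asks whether $\nu(T)\ge k$. A *subtournament kernel* is a deterministic polynomial-time algorithm that returns a set $S\subseteq V(T)$, of size bounded in terms of $k$, such that $(T[S],k)$ and $(T,k)$ have the same answer.

### Previous results

For both problems, the successive bounds on the number of vertices in a kernel were as follows.

| Source | Vertices |
|---|---|
| Abu-Khzam [1, 2] | $O(k^2)$ |
| Fomin, Le, Lokshtanov, Saurabh, Thomassé, Zehavi [5] | $O(k^{3/2})$ |
| Bessy, Bougeret, Thilikos, Wiederrecht [4] | $k^{1+O(1)/\sqrt{\log k}}=k\cdot 2^{O(\sqrt{\log k})}$ |

The kernels of [4] are subtournament kernels. To my knowledge, they are the smallest known kernels of any kind for these two problems.

Recently, Sheng and Xiao [8] gave a randomized kernel for $d$-Hitting Set with $O_d(k\log^3k)$ elements, and a deterministic one with $O_d(k^{7/4}\log^{3/2}k)$ elements. Applied to FVST, these produce a re-encoded set system rather than a tournament. Our bound is also smaller than both of these.

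### New results

Logarithms are binary. Put $\lambda(k)=\log k/\log\log k$.

**Theorem 1.** FVST and TPT have subtournament kernels with at most $(6+o(1))\,k\lambda(k)$ vertices. The same set $S$ works for both problems.

**Theorem 2.** For every sufficiently large $k$ there is a tournament $T$ with $\tau(T)=k+1$ such that every $S$ with $\tau(T[S])>k$ has at least $(1/48-o(1))\,k\lambda(k)$ vertices. Thus every subtournament kernel for FVST needs $\Omega(k\lambda(k))$ vertices.

**Theorem 3.** There is an $\varepsilon>0$ such that, unless $\mathrm P=\mathrm{NP}$, TPT has no subtournament kernel with at most $\varepsilon k\lambda(k)$ vertices for all sufficiently large $k$.

So the optimal bound in the tournament theorems of [4] is $\Theta(k\log k/\log\log k)$, assuming $\mathrm P\neq\mathrm{NP}$ in the case of TPT. The question of [4, 5], whether $O(k)$ vertices suffice, has a negative answer for subtournament kernels. It remains open for kernels that may change arcs or the parameter.

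### Method and credit

From [4] we take greedy localization, positions of vertices relative to a transitive subtournament, and a dichotomy between rainbow matchings and small covers. In [4] the dichotomy comes from a theorem of Graf and Haxell [6]. We prove the case we need directly.

The new idea is to construct nested sets $U_1\supseteq U_2\supseteq\cdots$ such that the number of vertices a suitable optimal solution uses in $U_i$ drops by a factor $r$ at each step. Constructing $L$ steps costs only $O((r+L)k)$ vertices. Once $r^L>6k$, the solution avoids the last set. Both lower bounds come from one construction over a finite field.

## 2. The kernel

**Proposition 4.** Let $C$ be an FVS of $T$ with $|C|=m$. Let $r\ge2$ and $L\ge1$ be integers with $r^L>2m$. If $|V(T)|>(12r+2L+7)m$, then in time polynomial in $|V(T)|$, $r$ and $L$ we can find a vertex $w\notin C$ with
$$\tau(T-w)=\tau(T)\qquad\text{and}\qquad\nu(T-w)=\nu(T).$$

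*Proof of Theorem 1 from Proposition 4.* Compute a maximal packing. If it has more than $k$ triangles, return the vertices of $k+1$ of them. Otherwise its vertex set $C$ is an FVS with $|C|\le3k$.

Take $r=\max\{2,\lceil\log k/(\log\log k)^2\rceil\}$, with $r=2$ for $k<16$. Let $L$ be the least positive integer with $r^L>6k$. Then $r=o(\lambda(k))$ and $L=(1+o(1))\lambda(k)$. Delete vertices using Proposition 4 for as long as it applies. At most $3k(12r+2L+7)=(6+o(1))k\lambda(k)$ vertices remain. ∎

The rest of this section proves Proposition 4. Put $K=2r+1$ and $W=V(T)\setminus C$. Order $W$ so that $u<v$ means $u\to v$.

For $c\in C$, a *$c$-pair* is a pair $u<v$ in $W$ with $c\to u$ and $v\to c$. These are exactly the pairs in $W$ that form a triangle with $c$.

Let $U\subseteq W$. A vertex $x\notin U$ is *settled on $U$* if it forms no triangle with two vertices of $U$. In that case its in-neighbours in $U$ all precede its out-neighbours in $U$. The cut between them is the *position* of $x$ in $U$. Every vertex of $W\setminus U$ is settled on $U$. A vertex settled on $U$ is also settled on every subset of $U$.

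### 2.1 Many pairs or a small cover

**Lemma 5.** Given $A\subseteq C$ and $U\subseteq W$, we can find one of the following in polynomial time.

- **(a)** For each $c\in A$, a family of $K$ $c$-pairs in $U$, such that all $K|A|$ pairs are vertex-disjoint.
- **(b)** A nonempty $B\subseteq A$ and a set $X\subseteq U$ with $|X|<4K|B|$, such that every $c\in B$ is settled on $U\setminus X$.

*Proof.* Introduce a variable $z_{c,e}\ge0$ for each $c\in A$ and each $c$-pair $e\subseteq U$. Write $\ell_c(u)=\sum_{e\ni u}z_{c,e}$, and consider the linear system
$$\sum_e z_{c,e}\ge2K\quad(c\in A),\qquad\qquad \sum_{c\in A}\ell_c(u)\le1\quad(u\in U).$$

Suppose it is feasible. Let $p_c$ be the first vertex such that the $c$-pairs $u<v$ with $u\le p_c$ have total weight at least $K$. The $c$-pairs with $u\ge p_c$ then also have total weight at least $K$. Hence each of the two disjoint sets
$$F_c=\{u\in U:u\le p_c,\ c\to u\},\qquad F'_c=\{v\in U:v>p_c,\ v\to c\}$$
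has $\ell_c$-weight at least $K$. By the second constraint, any $j$ of these $2|A|$ sets have a union of size at least $jK$. Hall's theorem gives pairwise disjoint $K$-element subsets of all these sets. Any vertex of $F_c$ and any vertex of $F'_c$ form a $c$-pair, so we obtain (a).

Suppose the system is infeasible. By Farkas' lemma and linear programming, we can find numbers $\alpha_c,\beta_u\ge0$ such that $\beta_u+\beta_v\ge\alpha_c$ for every $c$-pair $\{u,v\}\subseteq U$, and $\sum_u\beta_u<2K\sum_c\alpha_c$. For $\theta>0$ put
$$B_\theta=\{c:\alpha_c\ge\theta\},\qquad X_\theta=\{u:2\beta_u\ge\theta\}.$$
For each $c\in B_\theta$, the set $X_\theta$ meets every $c$-pair in $U$. Moreover,
$$\int_0^\infty|X_\theta|\,d\theta=2\sum_u\beta_u<4K\sum_c\alpha_c=4K\int_0^\infty|B_\theta|\,d\theta.$$
So some $\theta$ gives (b). It suffices to try the positive values among the $\alpha_c$ and $2\beta_u$. ∎

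### 2.2 The nested sets

Start with $U=W$, $A=C$, and an empty family $M(c)$ of *reserved pairs* for each $c\in C$. For $i=1,\dots,L$, perform the following round.

1. Apply Lemma 5 to $(A,U)$.
   - In case (b), remove $B$ from $A$, remove $X\cup\bigcup_{c\in B}V(M(c))$ from $U$, and repeat step 1.
   - In case (a), replace $M(c)$ by the new family for every $c\in A$. Set $U_i=U$ and $A_i=A$.
2. Every $c\in C\setminus A_i$ is now settled on $U_i$. Start with all of $U_i$ unmarked, and process these vertices $c$ one at a time. On each side of the position of $c$, mark the nearest unmarked vertex of $U_i$, if there is one. Let $Q_i$ be the set of marked vertices, and remove $Q_i$ from $U$.

After round $L$, remove $V(M(c))$ from $U$ for every $c\in A_L$. Call the resulting set $U_{L+1}$, and put $A_{L+1}=\emptyset$. From now on, $M(c)$ denotes its final value.

Each vertex leaves $A$ at most once, so the procedure runs in polynomial time. The sets $X$ remove at most $4Km$ vertices from $U$ in total, the reserved pairs at most $2Km$, and the sets $Q_i$ at most $2Lm$. Therefore
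$$|V(T)\setminus U_{L+1}|\le(1+6K+2L)m=(12r+2L+7)m. \tag{1}$$

An *interval* of $U_i$ is a nonempty set of consecutive elements of $U_i$. For an interval $J$, let $C_i(J)$ be the set of $c\in C\setminus A_i$ whose position in $U_i$ is immediately before or immediately after an element of $J$. Call a triangle *$i$-ordinary* if it meets $U_i$ and avoids $A_i$.

**Lemma 6.**

1. The reserved pairs are pairwise disjoint. For $c\in A_1$ and $1\le i\le L+1$, the $K$ pairs of $M(c)$ lie in $U_i$ if $c\in A_i$, and avoid $U_i$ otherwise.
2. Let $i\le L$. If $J$ is an interval of $U_i$ with $J\not\subseteq Q_i$, then $|C_i(J)|\le|J\cap Q_i|$.
3. Let $i\le L$. Every $i$-ordinary triangle $\Delta$ has the form $a\to w\to b\to a$, with $w\in U_i$ and $a,b\notin U_i$. The set
$$I(\Delta)=\{u\in U_i:a\to u\to b\}$$
is an interval containing $w$. For every interval $J\supseteq I(\Delta)$, at least one of $a,b$ lies in $C_i(J)$.

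*Proof.* (1) If $c\in A_j\setminus A_{j+1}$, then $M(c)$ was chosen in round $j$, and its vertices lie in $U_j\setminus U_{j+1}$. Pairs chosen in the same round are disjoint by Lemma 5. Both assertions follow because the sets $U_i$ are nested.

(2) Fix $w\in J\setminus Q_i$, and let $c\in C_i(J)$. All elements of $U_i$ between the position of $c$ and $w$ belong to $J$. When $c$ was processed, $w$ was unmarked, so $c$ marked a vertex of $J$. Different vertices $c$ mark different vertices.

(3) The set $U_i$ induces a transitive tournament, and every vertex outside $U_i\cup A_i$ is settled on $U_i$. So $\Delta$ has exactly one vertex in $U_i$, and $I(\Delta)$ consists of the elements between the positions of $a$ and $b$. Since $C$ is an FVS, one of $a,b$ lies in $C$. That vertex lies in $C_i(J)$. ∎

### 2.3 Feedback vertex sets

**Lemma 7.** Every minimum FVS of $T$ avoids $U_{L+1}$.

*Proof.* Let $Z$ be a minimum FVS, and put $z_i=|Z\cap U_i|$. Fix $i\le L$. If $c\in A_i\setminus Z$, then $Z$ meets all $K$ pairs of $M(c)$. By Lemma 6(1), $|A_i\setminus Z|\le z_i/K$.

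Consider the maximal intervals of $U_i$ contained in $Z$. Let $\mathcal J$ consist of those that are not contained in $Q_i$, and put
$$Z'=\Bigl(Z\setminus\bigcup_{J\in\mathcal J}J\Bigr)\cup A_i\cup\bigcup_{J\in\mathcal J}C_i(J).$$

We claim that $Z'$ is an FVS. Suppose a triangle $\Delta$ avoids $Z'$. It meets $Z$, so it contains a vertex $w$ of some $J\in\mathcal J$. Thus it is $i$-ordinary. Its other vertices $a,b$ lie outside $U_i$ and outside $Z'$, hence outside $Z$. Every vertex of $I(\Delta)$ forms a triangle with $a,b$, so $I(\Delta)\subseteq Z$. Maximality of $J$ gives $I(\Delta)\subseteq J$. By Lemma 6(3), one of $a,b$ lies in $Z'$, a contradiction.

Hence $|Z'|\ge|Z|$. Together with Lemma 6(2), this gives
$$\sum_{J\in\mathcal J}|J|\le|A_i\setminus Z|+\sum_{J\in\mathcal J}|C_i(J)|\le\frac{z_i}{K}+\sum_{J\in\mathcal J}|J\cap Q_i|.$$
Since $U_{i+1}\subseteq U_i\setminus Q_i$, we get $z_{i+1}\le\sum_{J\in\mathcal J}|J\setminus Q_i|\le z_i/K$. Finally $z_1\le m$, so $z_{L+1}\le m/K^L<1$. ∎

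### 2.4 Packings

**Lemma 8.** Some maximum packing of $T$ avoids $U_{L+1}$.

*Proof.* Given a packing $P$, call a reserved pair *free* if it avoids $V(P)$. A *plan* is a pair $(P,D)$, where $P$ is a packing, $D\subseteq A_1\setminus V(P)$, and every $c\in D$ has a free pair in $M(c)$.

Completing each $c\in D$ with one of its free pairs extends $P$ to a packing of size $|P|+|D|$. By Lemma 6(1), the added triangles avoid $U_{L+1}$.

Among plans with $|P|+|D|=\nu(T)$, choose one minimizing $|P|$. Subject to that, minimize $\sum_{i=1}^{L+1}p_i$, where $p_i=|V(P)\cap U_i|$. Every triangle meets $C$, so $p_1\le2m$. It suffices to prove
$$p_{i+1}\le p_i/r\qquad(1\le i\le L), \tag{2}$$
because then $p_{L+1}\le 2m/r^L<1$. Fix $i$.

*Step 1: a small exceptional set.* Call $c\in A_i$ *crowded* if $M(c)$ has at most one free pair. Then $V(P)$ meets at least $K-1=2r$ of its pairs. By Lemma 6(1), there are at most $p_i/(2r)$ crowded vertices.

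Every $c\in A_i\cap V(P)$ is crowded. Indeed, if it had a free pair, we could remove its triangle from $P$ and add $c$ to $D$, decreasing $|P|$.

Let $E$ consist of

- the vertices of $U_i$ in triangles of $P$ that meet $A_i$, and
- the two vertices of the unique free pair of each crowded $c\in D\cap A_i$.

Each crowded vertex accounts for at most two elements of $E$, so $|E|\le p_i/r$.

*Step 2: alternating paths.* Let $O$ be the set of vertices of $U_i$ that lie in $i$-ordinary triangles of $P$. Then $V(P)\cap U_i\subseteq O\cup E$. For $w\in O$, write $I(w)$ for the interval of its triangle. Put $O^+=O\cap U_{i+1}$, which is disjoint from $Q_i$.

Form an auxiliary digraph with an arc from each $w\in O$ to each vertex of $I(w)\cap Q_i$. Let $R$ be the set of vertices reachable from $O^+$, including $O^+$ itself. We claim that
$$R\subseteq O\cup E. \tag{3}$$

Otherwise there is a simple path $w_0,\dots,w_s$ with $w_0\in O^+$ and $w_s\in Q_i\setminus(O\cup E)$. In particular $w_s\notin V(P)$. Simultaneously for all $j=1,\dots,s$, replace $w_{j-1}$ by $w_j$ in the triangle of $P$ containing $w_{j-1}$. This gives a packing $P'$ of the same size, with vertex set $(V(P)\setminus\{w_0\})\cup\{w_s\}$.

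Suppose $w_s$ belonged to the only free pair of some $c\in D$. Then $c\in A_i$ by Lemma 6(1), so $w_s\in E$, which is false. Hence $(P',D)$ is a plan. But $w_0\in U_{i+1}$ and $w_s\notin U_{i+1}$, so $\sum_jp_j$ has decreased. This contradiction proves (3).

*Step 3: counting.* Let $\mathcal J$ be the family of maximal intervals of $U_i$ contained in $\bigcup_{w\in R\cap O}I(w)$. The vertices of $Q_i$ in these intervals are exactly those of $R\setminus O^+$.

Both ends of an auxiliary arc leaving $w$ lie in $I(w)$. So a path starting in $O^+$ stays in one member of $\mathcal J$. It follows that every $J\in\mathcal J$ meets $O^+$, and therefore $J\not\subseteq Q_i$.

The triangles of $P$ are disjoint. Applying Lemma 6(3), Lemma 6(2) and (3), in that order, we obtain
$$|R\cap O|\le\sum_{J\in\mathcal J}|C_i(J)|\le\sum_{J\in\mathcal J}|J\cap Q_i|=|R\setminus O^+|\le|R\cap O|-|O^+|+|E\cap Q_i|.$$
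Thus $|O^+|\le|E\cap Q_i|$. Since $Q_i$ and $U_{i+1}$ are disjoint,
$$p_{i+1}\le|O^+|+|E\cap U_{i+1}|\le|E|\le p_i/r.$$
This proves (2). ∎

*Proof of Proposition 4.* By (1), there is a vertex $w\in U_{L+1}$. Lemma 8 gives $\nu(T-w)=\nu(T)$. If $\tau(T-w)<\tau(T)$, then adding $w$ to a minimum FVS of $T-w$ gives a minimum FVS of $T$, contrary to Lemma 7. ∎

## 3. A construction for the lower bounds

The notation of Section 2 is not used from here on. We construct a family of *states*. Each state uses a small set of *gap vertices*, but the union of these sets exceeds the eventual parameter by a factor $\Omega(L)$.

### 3.1 States

Fix integers $L\ge2$ and $g\ge1$, and a prime $q$ with $L\le q\le2L$. The set of states is $\Gamma=\mathbb F_q^{6L}$. Put $N=|\Gamma|=q^{6L}$.

Let $\mathcal T$ be the complete binary tree whose leaves have height $1$ and whose root $\rho$ has height $L$. For $t\in\mathcal T$, let $\pi(t)$ be the set of non-root nodes on the path from $\rho$ to $t$.

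Choose vectors $v_t\in\Gamma$, for $t\ne\rho$, such that
$$\bigl(v_s:s\in\pi(t_1)\cup\pi(t_2)\cup\pi(t_3)\bigr)\text{ is linearly independent for all }t_1,t_2,t_3. \tag{4}$$
This can be done greedily, in time polynomial in $N$. For each triple of root–leaf paths, the next vector avoids the span of the vectors already chosen on those paths. This forbids fewer than $2^{3L}q^{3L}\le N$ vectors.

Put $H_t=\operatorname{span}\{v_s:s\in\pi(t)\}$, so $H_\rho=\{0\}$. Take one copy of $\mathcal T$ for each $b\in\Gamma$, with nodes $(t,b)$. Partition these nodes into *groups*. Each root is a group by itself, and the other groups are the sets
$$\{(t,b+\xi v_t):\xi\in\mathbb F_q\}\qquad(t\ne\rho).$$
For a state $a$, call $(t,b)$ *$a$-active* if $b-a\in H_t$. Every node in the copy indexed by $b$ is $b$-active. The only $a$-active root is $(\rho,a)$.

**Lemma 9.**

1. In each state, the active nodes of a copy of $\mathcal T$, if there are any, consist of one node and all its descendants. We call that node a *top node*.
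2. In each state, either all nodes of a group are active or none is. In an active non-root group, exactly one node has an active parent.
3. If every two nodes of a set are active in a common state, then all nodes of the set are active in a common state.

*Proof.* (1) The spaces $H_t$ increase along descending paths. By (4), $H_t\cap H_{t'}=H_s$, where $s$ is the lowest common ancestor of $t$ and $t'$. So the active nodes of a copy are closed under taking descendants and lowest common ancestors.

(2) If $s$ is the parent of $t$, then $H_t=H_s\oplus\operatorname{span}(v_t)$. Both assertions follow.

(3) Let the nodes be $(t_j,b_j)$, $j=1,2,\dots$. By translating, assume $b_1=0$. The hypothesis gives $b_i-b_j\in H_{t_i}+H_{t_j}$ for all $i,j$. In particular, we can write $b_j=\sum_s\xi_j(s)v_s$, with $\xi_j$ supported on $\pi(t_1)\cup\pi(t_j)$.

By (4) applied to $t_1,t_i,t_j$, the difference $\xi_i-\xi_j$ is supported on $\pi(t_i)\cup\pi(t_j)$. So for each $s$, the values $\xi_j(s)$ with $s\notin\pi(t_j)$ are all equal. Let $\xi(s)$ be this common value, or $0$ if there is no such $j$. Then $a=\sum_s\xi(s)v_s$ satisfies $b_j-a\in H_{t_j}$ for every $j$. ∎

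### 3.2 Vertices and basic arcs

There are three kinds of vertices.

- Each node $x$ of height $h$ has a set $G_x$ of $g2^{h-1}$ *gap vertices*.
- Each leaf has $2g$ *local vertices*.
- Each non-root group of height $h$ has $g2^{h-1}$ *outer vertices*.

The number of local vertices is $n=Ng2^L$. Each height contributes $n/2$ gap vertices, so there are $nL/2$ gap vertices. The number of outer vertices is $(L-1)n/(2q)\le n/2$.

Define a sequence $\sigma(x)$ for each node $x$. For a leaf, list $g$ of its local vertices, then $G_x$, then its other $g$ local vertices. For a node with children $y,z$, list $\sigma(y)$, then $G_x$, then $\sigma(z)$. In either case, $\sigma(x)$ has exactly $|G_x|$ local vertices on each side of $G_x$. The sequences of the roots are called *blocks*.

We specify a tournament by a linear order and its backward arcs; all other arcs point forward. In both constructions below, each block is consecutive, and the outer vertices follow all the blocks. Both include the following *basic backward arcs*:

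- an arc between every two local vertices of the same block;
- an arc from each outer vertex to every gap vertex of every node in its group.

A vertex is *$a$-active* if its node or group is. Let $X$ be the set of all local and outer vertices. Let $X_a$ be the set of $a$-active vertices of $X$, and $R_a$ the set of $a$-active gap vertices. The sets $R_a$ cover all gap vertices. By translation symmetry, $|X_a|$ and $|R_a|$ do not depend on $a$.

**Lemma 10.** For every state $a$, the following hold.

1. The set $R_a$ contains every gap vertex lying between two $a$-active local vertices of one block. It also contains every gap vertex receiving a basic backward arc from an $a$-active outer vertex.
2. The set $X_a$ has a partition $\{D_w:w\in R_a\}$ in which each $D_w$ is either a single outer vertex with a backward arc to $w$, or two local vertices of the block of $w$ that lie on opposite sides of $w$.

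*Proof.* Part (1) follows from Lemma 9(1) and 9(2).

For (2), let $x$ be an active node. If $x$ is a top node, pair the local vertices of $\sigma(x)$ across $G_x$, and assign these pairs bijectively to $G_x$. Otherwise, $x$ is the unique node of its group with an active parent. In that case, assign the outer vertices of its group bijectively to $G_x$. By Lemma 9, every vertex of $X_a$ is used exactly once. ∎

## 4. The lower bound for feedback vertex set

*Proof of Theorem 2.* Take $g=1$. A *piece* is a block or a single outer vertex. List the pieces, blocks first. Between every two consecutive pieces, insert a *separator* consisting of $|X|+1$ new vertices.

In addition to the basic arcs, put a backward *conflict arc* between every two vertices of $X$ that lie in no common $X_a$. All vertices of the block indexed by $b$ are $b$-active, so conflict arcs join different pieces. Call the resulting tournament $T_L$. The set $X$ meets every backward arc, so $\tau(T_L)\le|X|\le2n$.

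We claim that for every state $a$, the set
$$Z_a=(X\setminus X_a)\cup R_a$$
is a minimum FVS of $T_L$.

By Lemma 10(1), the only backward arcs of $T_L-Z_a$ join active local vertices of the same block. Within each block, these vertices are consecutive in the remaining order, and all arcs among them are backward. Reversing each such run gives a topological order. Hence $Z_a$ is an FVS.

Now let $Z$ be a minimum FVS. Since $|Z|\le|X|$, it contains no whole separator. A backward arc spanning a separator forms a triangle with each vertex of that separator. So $Z$ contains an end of every backward arc between different pieces.

In particular, $X\setminus Z$ spans no conflict arc. By Lemma 9(3), $X\setminus Z\subseteq X_b$ for some state $b$. Apply Lemma 10(2) to $b$. For each $w\in R_b$, the set $D_w\cup\{w\}$ is either a triangle or the pair of ends of a backward arc between different pieces. So $Z$ meets it. These sets are pairwise disjoint and avoid $X\setminus X_b$. Therefore
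$$|Z|\ge|X\setminus X_b|+|R_b|=|Z_b|=|Z_a|,$$
which proves the claim.

Thus each of the $nL/2$ gap vertices lies in a minimum FVS, and deleting any one of them lowers $\tau(T_L)$.

Given a large $k$, choose the largest $L$ with $2^{L+1}(2L)^{6L}\le k$. Then $L=(1/6+o(1))\lambda(k)$ and $2n\le k$. Take $\lfloor k/(2n)\rfloor\ge k/(4n)$ copies of $T_L$. Add separate triangles until the values of $\tau$ on all the parts sum to $k+1$. Order the parts, and direct all arcs between different parts forward.

The resulting tournament $T$ has $\tau(T)=k+1$ and at least $kL/8$ gap vertices. Every $S$ with $\tau(T[S])>k$ must contain all of them. ∎

## 5. The lower bound for triangle packing

A packing of $k$ triangles has only $3k$ vertices, so here the lower bound must be computational. We attach a formula to each state. Encoding satisfiability by backward arcs is in the spirit of [3]. The *size* of a CNF formula is its number of clauses plus its number of literal occurrences.

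**Lemma 11.** Let $(\varphi_a)_{a\in\Gamma}$ be CNF formulas of size at most $g$. In time polynomial in $n$, we can construct a tournament $T$ containing the vertices of Section 3, and an integer $k$ with $n/2\le k\le c_0n$, where $c_0$ is an absolute constant, such that:

1. if some $\varphi_a$ is satisfiable, then $\nu(T)\ge k$;
2. for every packing $P$ of $k$ triangles, there is a state $a$ such that $\varphi_a$ is satisfiable and $R_a\subseteq V(P)$.

*Proof.* **A control formula.** Rename variables so that the formulas $\varphi_a$ share none. Split the local vertices of each leaf into $g$ pairs, called *couples*. Introduce a variable $y_\gamma$ for each group $\gamma$ and a variable $y_e$ for each couple $e$. Let $\Phi$ be a CNF formula imposing the following conditions.

- Exactly one root group has a true variable.
- For a non-root group $\gamma$, the variable $y_\gamma$ is the disjunction of the variables of the groups containing the parents of its $q$ nodes.
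- For a couple $e$, the variable $y_e$ equals the variable of the group of its leaf.
- If the variable of the root $(\rho,a)$ is true, then every clause of $\varphi_a$ holds.

The first condition has an encoding of size $O(N)$, using auxiliary variables for prefix disjunctions. The other three have sizes $O(N2^L)$, $O(n)$ and $O(Ng)$. So $\Phi$ has size $O(n)$.

Say that an assignment *represents* $a$ if the true variables $y_\gamma$ and $y_e$ are exactly those of the $a$-active groups and couples. By Lemma 9 and induction from the roots, every satisfying assignment of $\Phi$ represents a state $a$ for which $\varphi_a$ is satisfiable. Conversely, if $\varphi_a$ is satisfiable, then some satisfying assignment of $\Phi$ represents $a$.

**The tournament.** Each variable of $\Phi$ has two *terminals*. The terminals of $y_e$ are the two vertices of $e$. For every other variable, create a *dummy triple* of consecutive vertices $d,z,d'$ with backward arc $d'\to d$. Its terminals are $d$ and $d'$.

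For each variable $y$, create a consecutive sequence
$$u_0,\ s_1,\ u_1,\ s_2,\ \dots,\ s_{2\ell+1},\ u_{2\ell+1},$$
with backward arcs $u_j\to u_{j-1}$ for $1\le j\le2\ell+1$. Add a backward arc from $u_0$ to one terminal of $y$, and one from $u_{2\ell+1}$ to the other. Call $s_j$ a *token* of the literal $y$ if $j$ is even, and of $\neg y$ if $j$ is odd.

For each clause of $\Phi$, create a *clause vertex* with a backward arc to a token of each of its literals. Give each outer vertex of a group $\gamma$ a backward arc to a token of $\neg y_\gamma$. For each variable, let $\ell$ be the number of these arcs entering its tokens, and use a different token for each arc.

The order is: blocks and dummy triples; a pool $F_1$; variable sequences; a pool $F_2$; clause and outer vertices. The backward arcs are the basic arcs and those just described.

Assign weights as follows.

- Terminals, including all local vertices, and the vertices $u_j$ have weight $1/2$.
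- Clause and outer vertices have weight $1$.
- All other vertices have weight $0$.

Let $k$ be the total weight. It is an integer with $n/2\le k=O(n)$. Give each pool $k$ vertices.

**Proof of (2).** The ends of every backward arc have total weight $1$, and every triangle contains a backward arc. So a packing $P$ of $k$ triangles covers all vertices of positive weight, and each of its triangles has weight exactly $1$. Each triangle therefore consists of either

- two vertices of weight $1/2$ joined by a backward arc, and a vertex of weight $0$ between them; or
- a vertex of weight $1$, the head of one of its backward arcs, and another vertex of weight $0$.

Triangles of the first kind define a perfect matching on the vertices of weight $1/2$. On the sequence of a variable, this matching has one of two forms.

- *True:* it contains $u_0u_1,u_2u_3,\dots,u_{2\ell}u_{2\ell+1}$.
- *False:* it contains $u_1u_2,\dots,u_{2\ell-1}u_{2\ell}$, and matches $u_0$ and $u_{2\ell+1}$ to the terminals.

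This defines an assignment. The only vertex between $u_{j-1}$ and $u_j$ is $s_j$, so these triangles use every token of a false literal. The triangle of each clause vertex must then contain a token of a true literal of that clause. Hence the assignment satisfies $\Phi$. It represents a state $a$ with $\varphi_a$ satisfiable.

The local vertices not matched into variable sequences are exactly the $a$-active ones. They must be matched to one another within blocks. By Lemma 10(1), each resulting triangle uses a vertex of $R_a$.

An $a$-active outer vertex cannot use its token, which belongs to a false literal. So its triangle also uses a vertex of $R_a$.

By Lemma 10(2), half the number of active local vertices plus the number of active outer vertices equals $|R_a|$. We have thus found $|R_a|$ disjoint triangles of $P$ that each meet $R_a$. Hence $R_a\subseteq V(P)$.

**Proof of (1).** Take a satisfying assignment of $\Phi$ representing $a$, and build a packing as follows.

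- On each variable sequence, use the matching for its truth value. Complete each pair $u_{j-1}u_j$ with $s_j$, and each pair containing a terminal with a fresh vertex of $F_1$.
- For each true variable that has a dummy triple, use that triple.
- Cover each clause vertex and each inactive outer vertex using one of its own tokens of a true literal and a fresh vertex of $F_2$.
- Cover $X_a$ using the sets $D_w\cup\{w\}$ from Lemma 10(2). When $D_w$ is an outer vertex, add a fresh vertex of $F_2$.

These triangles are disjoint, have weight $1$ each, and cover all vertices of positive weight. So there are $k$ of them. ∎

*Proof of Theorem 3.* Put $\varepsilon=1/(27c_0)$, and suppose that a kernel as in the theorem exists.

For large $g$, choose the largest $L$ with $2^L(2L)^{6L}\le g$. Then
$$L=(1/6+o(1))\lambda(g),\qquad N\le g,\qquad g\le n\le g^2.$$
Given $N$ formulas of size at most $g$, index them by $\Gamma$ and construct $(T,k)$ by Lemma 11. Since $g/2\le k\le c_0g^2$, we have $\lambda(k)\le13L$ for large $g$. The kernel returns a set $S$ with
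$$|S|\le\varepsilon k\lambda(k)\le13\varepsilon c_0nL<nL/2.$$
So $S$ omits a gap vertex, and we can find a state $a$ with $R_a\not\subseteq S$.

Suppose one of the formulas is satisfiable. Then $T$ has a packing of $k$ triangles, and hence so does $T[S]$. By Lemma 11(2), there is a state $b$ with $\varphi_b$ satisfiable and $R_b\subseteq S$. Necessarily $b\ne a$. Thus, in time polynomial in $g$, we can discard one of any $N$ formulas without changing whether at least one of them is satisfiable.

We finish with the standard self-reduction argument, as used for P-selective sets [7]. To decide a CNF formula $\psi$ of large size $g$, maintain a list of formulas that initially contains only $\psi$. For each variable in turn, replace every formula in the list by its two restrictions. Restriction does not increase size, so we can then discard formulas as above until fewer than $N$ remain.

The list always has at most $2N\le2g$ members. It contains a satisfiable formula if and only if $\psi$ is satisfiable. After the last variable, all its members are constants and can be evaluated. This decides SAT in polynomial time, so $\mathrm P=\mathrm{NP}$. ∎
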